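\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pk}{\mathbb{P}_k}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}

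\title[A Lagrange--Galerkin method without mesh intersections]{An unconditionally stable
Lagrange--Galerkin method of arbitrary order without mesh intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Lagrange--Galerkin methods, semi-Lagrangian methods, numerical quadrature,
conservative remapping, unstructured meshes}

\subjclass[2020]{65M25, 65M60, 65M12, 65M15}

\begin{abstract}
Lagrange--Galerkin methods are conservative and unconditionally stable if products of
piecewise polynomials on two overlapping meshes are integrated exactly. Quadrature may destroy
both properties, and exact integration at high order calls for intersections of curved cells.
We construct a method for the continuity equation that keeps both properties and needs only
point location and fixed quadrature rules. It is explicit and local, and it is defined for
every polynomial degree $k$ on unstructured simplicial meshes in any dimension. On a
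quasi-uniform mesh of size $h$ with time step $\tau$, its $L^2$-norm error is of order
$h^{k+1}/\sqrt{\max\{h,\tau\}}$ plus the error in the characteristics, for all Courant numbers.
The main tool is a local, conservative and $L^2$-contractive transfer of order $k+1$ between
unrelated meshes. It replaces the indicator functions of the cell intersections with signed
functions having the same marginals, and it compensates for their negative parts by an explicit
filter.
\end{abstract}

\maketitle

\section{Introduction}

Lagrange--Galerkin methods go back to \cite{DR82,Pir82}. They advance a finite element function
along the characteristics of a velocity field and project the result back onto the finite
element space. The projection does not increase the $L^2$-norm, so the time step is not subject
to a CFL condition. This has made the methods popular for convection-dominated flows, see
\cite{Sul88} for the Navier--Stokes equations. Their discontinuous versions are known as
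semi-Lagrangian discontinuous Galerkin methods \cite{RBS06,CGQ17}. Recent error analyses of the
latter, with exact and with numerically traced characteristics, are given in
\cite{Xie26a,Xie26b}.

Our model problem is the continuity equation in a bounded Lipschitz polytope
$\Omega\subset\R^d$, $d\ge2$, with a velocity $b$ that is tangential to the boundary:
\begin{equation}\label{model}
\partial_t u+\Div(bu)=0\quad\text{in }\Omega\times(0,t_*),\qquad u(\cdot,0)=u_0 .
\end{equation}
The projection step involves integrals of products of two piecewise polynomials, one on the mesh
and one on its image under the flow. The stability argument requires these integrals to be
exact. Morton, Priestley and S\"uli \cite{MPS88} showed that common quadrature rules can make the
method unstable, even for a constant velocity in one dimension. Conservation of mass is in
general lost as well.

One remedy is to make the discrete flow piecewise affine and to intersect simplices
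\cite{Pri94,TU16}. This restores stability but limits the accuracy: the viscosity-independent
error bound of Tabata and Uchiumi \cite{TU16} for elements of degree $k$ is
$\mathrm{O}(\tau+h^2+h^k)$. Mass lumping avoids the intersections for linear elements
\cite{PT10}. Methods of higher order either accept the quadrature error \cite{CCB21} or clip
curved cells in two dimensions \cite{CGQ17,CCFP25}. In \cite{CGQ17}, the $L^2$-stability with
approximate upstream cells is left open.

The same difficulty arises, without any flow, when a function is transferred from one mesh to
another. The $L^2$-projection is conservative and contractive, but it is computed from the
intersections of all cells \cite{FM11}, see \cite{HP18,LCS25} for curved cells. Sampling
\cite{PSM26} evaluates it only approximately. Swept regions \cite{DB00,MS03} and remapping by
advection \cite{LM19} conserve mass without intersections, but they are designed for meshes with
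the same connectivity, up to local changes \cite{KS08}.

To our knowledge, it has thus remained open whether a Lagrange--Galerkin method on unstructured
meshes can be computable by fixed quadrature rules and, at the same time, conservative,
unconditionally stable and of arbitrary order. We show that it can. The method proposed below
conserves mass exactly, and the growth of its $L^2$-norm is bounded by the compression of the
discrete flow alone. The only restriction on the time step involves the Lipschitz norm of $b$
and not the mesh size. For smooth data on a quasi-uniform mesh, with characteristics computed by
a Runge--Kutta method of order $k+1$, we prove that
\begin{equation}\label{intro-bound}
\max_n\norm{u(t_n)-U^n}_{L^2(\Omega)}
\le C\Big(\frac{h^{k+1}}{\sqrt{\max\{h,\tau\}}}+\tau^{k+1}\Big),
\end{equation}
whatever the ratio $\tau/h$. For $\tau\le h$ this is the order $k+\frac12$ of the upwind
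discontinuous Galerkin method \cite{JP86}. We also obtain a conservative and contractive transfer
of order $k+1$ between unrelated, possibly graded, meshes of comparable local size, without
intersecting them.

The construction rests on the observation that the indicator functions of the intersections
matter mainly through their sums over the cells of either mesh. Any local family of signed
functions with the same two sums yields a conservative transfer of high order. Its failure to be
a contraction is \emph{quadratic} in the jumps of the test function, and so a filter of bounded
width removes it without loss of order. We build such families from swept regions and the
simplicial approximation of algebraic topology.

We proceed in the following order. Section~\ref{S:abstract} derives a contractive transfer from
an abstract signed coupling. Section~\ref{S:LG} recalls the Lagrange--Galerkin method and
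collects some facts about discrete flows. Our main results are in section~\ref{S:variant}, where
we construct the couplings and analyze the resulting method. Section~\ref{S:boxes} gives a
cheaper coupling for unstructured meshes of rectangular domains.

\section{Abstract framework for contractive transfer}\label{S:abstract}

We write $(\cdot,\cdot)$ and $\norm{\cdot}$ for the scalar product and the norm of $L^2(\Omega)$,
and $\norm{\cdot}_A$ for the norm of $L^2(A)$. Fix $k\ge0$ and let $\Pk$ be the space of
polynomials on $\R^d$ of degree $\le k$. A \emph{partition} $\cK$ of $\Omega$ is a finite family
of compact cells with nonempty interior, whose union is $\Ob$ and whose pairwise intersections
are null sets. The space $\Pk(\cK)$ consists of the functions $w$ that agree on each $K\in\cK$
with some $w_K\in\Pk$. We always regard $w_K$ as a polynomial on the whole of $\R^d$. The
$L^2$-projection onto $\Pk(\cK)$ is denoted by $\Pi_\cK$.

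Let a source partition $\cK$ and a target partition $\cL$ be given. Assume that each $K\in\cK$
comes with a patch $\omega_K\subseteq\cL$ and with a distinguished cell $L_K\in\omega_K$, and let
$\Omega_K$ be the union of the cells in $\omega_K$. A \emph{signed coupling} is a family of
functions $\chi_{KL}\in L^1(\Omega)$ such that $\chi_{KL}$ vanishes outside $\Omega_K$, vanishes
identically for $L\notin\omega_K$, and
\begin{equation}\label{marginals}
\forall K\in\cK\quad\sum_{L\in\cL}\chi_{KL}=\one_K,\qquad\qquad
\forall L\in\cL\quad\sum_{K\in\cK}\chi_{KL}=\one_L .
\end{equation}
The model is $\chi_{KL}=\one_{K\cap L}$, but we require neither a sign nor that $\chi_{KL}$
vanishes outside $K\cap L$. We say that the coupling has \emph{size} $\delta\in(0,1]$ and
\emph{regularity} $\gamma$ if for each $K\in\cK$ there is $\rho_K>0$ such that $K$ and all
$L\in\omega_K$ contain a ball of radius $\rho_K$ and
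\begin{equation}\label{size}
\diam(K\cup\Omega_K)\le\gamma\rho_K,\qquad
\sum_{L\ne L_K}\norm{\chi_{KL}}_{L^1(\Omega)}\le\gamma\,\delta\,\rho_K^d .
\end{equation}
In this section, $A\lesssim B$ means $A\le CB$ with $C$ depending only on $d$, $k$ and $\gamma$.

Let $\Omega_K^+$ be the union of all $K'\in\cK$ with $\omega_{K'}\cap\omega_K\ne\emptyset$. For
such $K'$, the radii $\rho_K$ and $\rho_{K'}$ are both comparable to the diameter of a common
target cell. Hence $\diam\Omega_K^+\lesssim\rho_K$. By comparison of volumes, $\Omega_K$ and
$\Omega_K^+$ consist of $\lesssim1$ cells, and each cell occurs in $\lesssim1$ of these sets. The
first identity in \eqref{marginals} shows that $K\subseteq\Omega_K$ up to a null set. Applying
this to all source cells, we also find $\Omega_K\subseteq\Omega_K^+$ up to a null set. By
equivalence of norms on $\Pk$ and scaling, we have
\begin{equation}\label{equivalence}
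\forall q\in\Pk\qquad\norm{q}_{L^\infty(\Omega_K^+)}\lesssim\rho_K^{-d/2}\norm{q}_A
\end{equation}
whenever $A$ is one of the cells composing $\Omega_K$ or $\Omega_K^+$.

For $z\in\Pk(\cL)$ and $v\in L^2(\Omega)$, we measure the local distance from polynomials by
\begin{gather*}
|z|_J^2:=\sum_{K\in\cK}j_K(z),\qquad j_K(z):=\sum_{L\in\omega_K}\norm{z_L-z_{L_K}}_L^2,\\
\osc(v)^2:=\sum_{K\in\cK}\inf_{q\in\Pk}\norm{v-q}_{\Omega_K^+}^2 .
\end{gather*}
The first semi-norm is of the kind used as a ghost penalty in unfitted methods \cite{Bur10,LO19}.
We denote by $J$ the symmetric operator on $\Pk(\cL)$ with $(Jz,z)=|z|_J^2$.

\begin{lemma}[Jumps and oscillation]\label{L:osc}
For all $z\in\Pk(\cL)$ and $v\in L^2(\Omega)$, we have $|z|_J\lesssim\norm z$ and
\begin{equation}\label{osc-basic}
|\Pi_\cL v|_J+\norm{v-\Pi_\cL v}+\norm{v-\Pi_\cK v}\lesssim\osc(v)\lesssim\norm v .
\end{equation}
If $v\in H^s(\Omega)$ with $s\in\{1,\dots,k+1\}$ and $\rho:=\max_K\rho_K$, then
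$\osc(v)\le C\rho^s\norm{v}_{H^s(\Omega)}$, where $C$ depends only on $d$, $k$, $\gamma$ and
$\Omega$.
\end{lemma}

\begin{proof}
Inequality \eqref{equivalence} gives $j_K(z)\lesssim\norm z_{\Omega_K}^2$. Since $j_K$ does not
change when a polynomial is added to its argument, we also have
$j_K(\Pi_\cL v)\lesssim\norm{v-q}_{\Omega_K}^2$ for all $q\in\Pk$. The projection errors on
$\Omega_K$ and on $K$ are at most $\norm{v-q}_{\Omega_K}$. Summing over $K$ and using the bounded
overlap, we obtain the first two claims.

For the last one, extend $v$ boundedly to $H^s(\R^d)$ and apply the Bramble--Hilbert lemma on
balls $B_K\supseteq\Omega_K^+$ of radius $\lesssim\rho_K$. A given point belongs to $\lesssim1$
balls with $\rho_K$ in a given dyadic interval. Therefore
$\sum_K\rho_K^{2s}\one_{B_K}\lesssim\rho^{2s}$, and the claim follows.
\end{proof}

The coupling induces an operator $Q:\Pk(\cK)\to\Pk(\cL)$ and its adjoint
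$E:\Pk(\cL)\to\Pk(\cK)$ through
\begin{equation}\label{Q}
(Qw,z)=(w,Ez):=\sum_{K\in\cK}\sum_{L\in\cL}\int_\Omega\chi_{KL}\,w_K\,z_L .
\end{equation}
For $\chi_{KL}=\one_{K\cap L}$, these are the $L^2$-projections. In general they need not be
contractions, and the next lemma identifies the defect.

\begin{lemma}[Energy defect]\label{L:defect}
For all $z\in\Pk(\cL)$, we have
\begin{equation}\label{defect}
\norm{Ez}^2=\norm z^2+\sum_{K\in\cK}\Delta_K(z),\qquad
\Delta_K(z):=-\sum_{L\in\cL}\int_\Omega\chi_{KL}\big(z_L-(Ez)_K\big)^2 .
\end{equation}
The quadratic form $\Delta_K$ depends only on the differences $z_L-z_{L_K}$ with $L\in\omega_K$,
and $|\Delta_K(z)|\lesssim\delta\,j_K(z)$.
\end{lemma}

\begin{proof}
Expand the square in $\Delta_K(z)$ and sum over $K$. By \eqref{marginals}, the terms with $z_L^2$
and with $(Ez)_K^2$ add up to $-\norm z^2$ and $-\norm{Ez}^2$. By \eqref{Q} with $w=Ez$, the mixed
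terms add up to $2\norm{Ez}^2$. This proves \eqref{defect}.

Fix $K$ and write $(Ez)_K=p+c$ with $p:=z_{L_K}$. Definition \eqref{Q} and the first identity in
\eqref{marginals} show that $c\in\Pk$ is determined by the moments
\begin{equation}\label{moments}
\forall q\in\Pk\qquad\int_K q\,c=\sum_{L\ne L_K}\int_\Omega\chi_{KL}\,q\,(z_L-p).
\end{equation}
We expand $((z_L-p)-c)^2$ and use \eqref{moments} with $q=c$. This gives
\[
\Delta_K(z)=\norm c_K^2-\sum_{L\ne L_K}\int_\Omega\chi_{KL}(z_L-p)^2 .
\]
By \eqref{size} and \eqref{equivalence}, the modulus of the last sum is $\lesssim\delta j_K(z)$.
The same two estimates, applied to \eqref{moments} with $q=c$, yield
$\norm c_K\lesssim\delta j_K(z)^{1/2}$.
\end{proof}

A splitting of this type, into a local polynomial and a moment correction controlled by jumps,
is also used to bound the moment-preserving smoothers of \cite{VZ18,EZ20}.

Let $\kappa\ge0$ be the smallest number such that $\Delta_K\le\kappa j_K$ for all $K\in\cK$. It is
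obtained from one small generalized eigenvalue problem per cell, and Lemma~\ref{L:defect} gives
$\kappa\lesssim\delta$. Let $\Lambda\ge1$ be an upper bound for the norm of $J$ with
$\Lambda\lesssim1$. For instance, one may use the largest absolute row sum of the matrix of $J$ in
a cell-wise orthonormal basis. We define the \emph{transfer} $R:\Pk(\cK)\to\Pk(\cL)$ by
\begin{equation}\label{R}
R:=\Big(I-\frac\alpha\nu J\Big)^{\nu}Q,\qquad
\alpha:=\frac{\kappa+\delta}2,\qquad\nu:=\lceil\alpha\Lambda\rceil .
\end{equation}
Since $\nu\lesssim1$, the matrix of $R$ has $\lesssim1$ nonzero entries in each row and column.

\begin{proposition}[Contractivity and consistency]\label{P:transfer}
For all $w\in\Pk(\cK)$ and $z\in\Pk(\cL)$, we have
\begin{gather}
\label{contractive}
\norm{Rw}^2+\delta\,|Rw|_J^2\le\norm w^2,\\
\label{consistent}
|(Rw-w,z)|\lesssim\delta\,\osc(w)\,|z|_J .
\end{gather}
In particular, $Rq=q$ and $(Rw,q)=(w,q)$ for all $q\in\Pk$.
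\end{proposition}

\begin{proof}
Set $f(\lambda):=(1-\alpha\lambda/\nu)^\nu$, so that $R=f(J)Q$. On the interval $[0,\Lambda]$,
which contains the spectrum of $J$, we have
\begin{equation}\label{f}
\max\{0,1-\alpha\lambda\}\le f(\lambda)\le e^{-\alpha\lambda}.
\end{equation}
Let $A:=(I+\delta J)^{1/2}f(J)$. Lemma~\ref{L:defect} and the definition of $\kappa$ give
\[
\norm{EAz}^2\le\big((I+\kappa J)Az,Az\big)
\le\max_{\lambda\in[0,\Lambda]}(1+\kappa\lambda)(1+\delta\lambda)e^{-2\alpha\lambda}\,\norm z^2
\le\norm z^2 .
\]
Hence the adjoint $AQ$ of $EA$ has norm at most one, which is \eqref{contractive}.

To prove \eqref{consistent}, we start from two consequences of \eqref{marginals}, namely
\[
\sum_{K,L}\int_\Omega\chi_{KL}(w_K-w)z_L=(Qw-w,z),\qquad
\sum_{L}\int_\Omega\chi_{KL}(w_K-w)z_{L_K}=0 .
\]
They imply that
\[
(Qw-w,z)=\sum_{K}\sum_{L\ne L_K}\int_\Omega\chi_{KL}(w_K-w)(z_L-z_{L_K}).
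\]
For any $q\in\Pk$, we apply \eqref{equivalence} to $w_{K'}-q$ for all cells $K'$ composing
$\Omega_K^+$ and obtain
$\norm{w_K-w}_{L^\infty(\Omega_K)}\lesssim\rho_K^{-d/2}\norm{w-q}_{\Omega_K^+}$. Together with
\eqref{size}, \eqref{equivalence} and the Cauchy--Schwarz inequality, this proves
\eqref{consistent} with $Q$ in place of $R$. Next, we write
\[
(Rw-w,z)=(Qw-w,f(J)z)-\big(\Pi_\cL w,(I-f(J))z\big).
\]
By \eqref{f}, we have $|f(J)z|_J\le|z|_J$, and the modulus of the last term is at most
$\alpha|\Pi_\cL w|_J|z|_J$. Since $\alpha\lesssim\delta$, inequality \eqref{osc-basic} completes
the proof of \eqref{consistent}. The remaining claims hold because $\osc(q)=|q|_J=0$ for
$q\in\Pk$.
\end{proof}

\begin{remark}[Role of the two marginals]\label{R:marginals}
A quadrature rule on the cells of one partition respects, on polynomials, only one of the
identities \eqref{marginals}. It therefore reproduces constants or conserves mass, but in general
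not both. A contraction cannot have just one of these properties: if $\norm R\le1$, then
$R\one=\one$ and $R^*\one=\one$ are equivalent, by the equality case of the Cauchy--Schwarz
inequality. Notice also that the proof of \eqref{contractive} does not use \eqref{size}.
\end{remark}

\section{The Lagrange--Galerkin method on simplicial meshes}\label{S:LG}

From now on, a \emph{mesh} is a matching simplicial mesh of $\Omega$. Its $(d-1)$-dimensional
faces are either interfaces or boundary faces. For a simplex $K$, we denote by $h_K$ its
diameter, by $r_K$ its inradius and by $n_K$ its outer unit normal.

\subsection{Discrete problem}\label{SS:discrete}

We call a continuous map $Y:\Ob\to\R^d$ \emph{admissible} on a mesh $\cM$ if
\begin{itemize}
\item $Y$ is of class $C^1$ on each simplex of $\cM$,
\item the Lipschitz constant of $Y-\id$ on $\Ob$ satisfies $\Lip(Y-\id)\le\frac12$,
\item $Y$ maps each boundary face into the hyperplane containing that face.
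\end{itemize}
The admissible maps on $\cM$ form a convex set.

Assume that $b$ is the restriction of a function in $C([0,t_*];C^1(\R^d)^d)$ and that
$b\cdot n=0$ on $\partial\Omega$. Let $0=t_0<\dots<t_N=t_*$ and $\tau_n:=t_n-t_{n-1}$, and let
$X^n$ be the flow of $b$ from $t_{n-1}$ to $t_n$. The flow leaves $\Omega$ invariant, because
$b\cdot\nabla\one_\Omega=0$ in the sense of distributions. It consists of $C^1$-diffeomorphisms
and so cannot move a flat point of $\partial\Omega$ to a non-flat one. Hence it keeps each
boundary face in its hyperplane. The values $u^n:=u(\cdot,t_n)$ of the solution of \eqref{model}
satisfy
\begin{equation}\label{exact-step}
u^{n-1}=(u^n\circ X^n)\det DX^n .
\end{equation}

Let $\cM_0,\dots,\cM_N$ be meshes, equal or not. We assume that a \emph{discrete flow} $Y^n$ is
given for each $n$. It is admissible on $\cM_{n-1}$, it is a polynomial of degree $\le m$ on each
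simplex of $\cM_{n-1}$, and there are $\beta>0$ and $\varepsilon\ge0$ such that
\begin{subequations}\label{flow}
\begin{gather}
\label{flow-step}
\norm{Z-\id}_{L^\infty(\Omega)}+\Lip(Z-\id)\le\beta\tau_n\le\tfrac12
\qquad\text{for }Z\in\{X^n,Y^n\},\\
\label{flow-error}
\norm{X^n-Y^n}_{W^{1,\infty}(\Omega)}\le\varepsilon\tau_n .
\end{gather}
\end{subequations}
In particular, $X^n$ is admissible too. Remark~\ref{R:flows} provides such discrete flows, with
$\beta$ independent of the mesh size.

The classical Lagrange--Galerkin step with discontinuous elements determines
$U^n\in\Pk(\cM_n)$ by
\begin{equation}\label{LG}
\forall z\in\Pk(\cM_n)\qquad(U^n,z)=(U^{n-1},z\circ Y^n).
\end{equation}
The right-hand side is a sum of integrals over the sets $K\cap(Y^n)^{-1}(L)$. For $m\ge2$, these
sets are bounded by curved algebraic hypersurfaces, and no fixed quadrature rule is exact.

\subsection{Swept regions and admissible maps}

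Let $\cS$ be a mesh and let $Y,\Phi:\Ob\to\R^d$ be continuous and of class $C^1$ on each
$T\in\cS$. Set $H_\theta:=(1-\theta)\Phi+\theta Y$. For $T\in\cS$ and a face $F$ of $T$, we define
$\mu_T^\Phi,\pi_{T,F}\in L^1(\R^d)$ by requiring, for all continuous $g$,
\begin{subequations}\label{densities}
\begin{align}
\int_{\R^d}\mu_T^\Phi\,g&=\int_T(g\circ\Phi)\det D\Phi,\\
\int_{\R^d}\pi_{T,F}\,g&=\int_0^1\!\!\int_F(g\circ H_\theta)\,
(Y-\Phi)\cdot(\cof DH_\theta)n_T\;\mathrm{d}\theta .
\end{align}
\end{subequations}
Up to the sign, the weights are the Jacobians of $\Phi$ on $T$ and of
$(\theta,x)\mapsto H_\theta(x)$ on $[0,1]\times F$. Thus the two densities exist by the area
formula, and they vanish outside $\Phi(T)$ and $\bigcup_\theta H_\theta(F)$, respectively. The
function $\pi_{T,F}$ is the signed region swept by $F$, as in \cite{DB00,MS03}. The following
lemma is a form of Reynolds' transport theorem that does not require injectivity.

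\begin{lemma}[Swept regions]\label{L:swept}
For all $T\in\cS$, we have
\begin{equation}\label{reynolds}
\mu_T^Y=\mu_T^\Phi+\sum_{F\subset\partial T}\pi_{T,F}.
\end{equation}
If $F=T\cap T'$ is an interface, then $\pi_{T,F}+\pi_{T',F}=0$. If $Y(F)$ and $\Phi(F)$ lie in a
common hyperplane, then $\pi_{T,F}=0$. Moreover,
\begin{equation}\label{swept-bound}
\norm{\pi_{T,F}}_{L^1(\R^d)}\le|F|\,\norm{Y-\Phi}_{L^\infty(F)}
\max\{\norm{DY}_{L^\infty(T)},\norm{D\Phi}_{L^\infty(T)}\}^{d-1}.
\end{equation}
\end{lemma}

\begin{proof}
If $g$, $Y$ and $\Phi$ are smooth, the Piola identity gives
\[
\partial_\theta\big((g\circ H_\theta)\det DH_\theta\big)
=\Div\big((g\circ H_\theta)(\cof DH_\theta)^\top(Y-\Phi)\big).
\]
Integrating over $[0,1]\times T$, we obtain \eqref{reynolds}. The general case follows by
approximation in $C^1(T)$. The vector $(\cof DH_\theta)n_T$ is the cross product of the
derivatives of $H_\theta$ along an oriented orthonormal basis of $F$. It therefore depends only on
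the restriction of $H_\theta$ to $F$, and it changes sign with $n_T$. If $Y(F)$ and $\Phi(F)$ lie
in a common hyperplane, this vector is normal to the hyperplane, whereas $Y-\Phi$ is tangential.
Finally, its length is at most $|DH_\theta|^{d-1}$.
\end{proof}

For a hyperplane $P$, let $\Gamma_P$ be the closure of the interior of $\partial\Omega\cap P$
relative to $P$. For every mesh, $\Gamma_P$ is the union of the boundary faces lying in $P$.

\begin{lemma}[Transport by admissible maps]\label{L:admissible}
An admissible map $Y$ is a bi-Lipschitz map of $\Ob$ onto itself, and $Y(F)\subseteq\Gamma_P$ for
each boundary face $F\subset P$. The operator $G_Yv:=(v/\det DY)\circ Y^{-1}$ satisfies
\begin{equation}\label{G}
(G_Yv,z)=(v,z\circ Y),\qquad
\norm{G_Yv}^2\le\norm{1/\det DY}_{L^\infty(\Omega)}\norm v^2
\end{equation}
for all $v,z\in L^2(\Omega)$. If $X$ is admissible on the same mesh and $v\in H^1(\Omega)$, then
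\begin{equation}\label{G-difference}
\norm{G_YG_X^{-1}v-v}\le C_d\norm{X-Y}_{W^{1,\infty}(\Omega)}\norm v_{H^1(\Omega)} .
\end{equation}
\end{lemma}

\begin{proof}
The bound $\Lip(Y-\id)\le\frac12$ implies that $Y$ is bi-Lipschitz onto its image and that
\begin{equation}\label{det}
\big(1-\Lip(Y-\id)\big)^d\le\det DY\le(3/2)^d .
\end{equation}
Hence $\mu_K^Y=\one_{Y(K)}$ for each simplex $K$. We sum \eqref{reynolds} with $\Phi=\id$ over all
simplices. All swept regions cancel or vanish, and so $\one_{Y(\Ob)}=\one_\Omega$ almost
everywhere. By invariance of domain, $Y(\Ob)$ is the closure of an open set. It follows that
$Y(\Ob)=\Ob$ and, again by invariance of domain, that $Y(\partial\Omega)=\partial\Omega$. The same
theorem, applied in $P$, shows that the relative interior of $F$ is mapped onto a relatively open
subset of $P$. This proves $Y(F)\subseteq\Gamma_P$.

The relations \eqref{G} are changes of variables. As for \eqref{G-difference}, we have
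\[
G_YG_X^{-1}v-v=G_Y\big((v\circ X)\det DX-(v\circ Y)\det DY\big).
\]
Since $|\det DX-\det DY|\le C_d|DX-DY|$, it remains to bound $v\circ X-v\circ Y$. For smooth $v$,
this difference equals $\int_0^1(\nabla v\circ Z_\theta)\cdot(X-Y)\,\mathrm d\theta$ with the
admissible maps $Z_\theta:=(1-\theta)Y+\theta X$. We conclude by changing variables, using
\eqref{det} and the density of smooth functions.
\end{proof}

\begin{remark}[Discrete flows]\label{R:flows}
Let $b$ be smooth and let $\widetilde X^n$ be the map defined by one step of an explicit
Runge--Kutta method of order $m'$. If $\tau_n$ is below a threshold depending only on $b$,
$\Omega$ and the method, then all stage maps and $\widetilde X^n$ are admissible. This follows by
induction from Lemma~\ref{L:admissible}, because $b$ is tangential to $P$ on $\Gamma_P$. The local
error estimate, applied also to the variational equation, gives
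$\norm{X^n-\widetilde X^n}_{W^{1,\infty}(\Omega)}\le C\tau_n^{m'+1}$. Moreover,
$\norm{X^n-\id}_{W^{m+1,\infty}(\Omega)}\le C\tau_n$. Let $Y^n$ be the Lagrange interpolant of
degree $m\ge1$ of $\widetilde X^n$ on a shape-regular mesh of size $h$. Interpolation is stable in
$W^{1,\infty}$ and keeps the boundary faces in their hyperplanes. Hence \eqref{flow} holds with
$\beta$ independent of $h$ and with
\[
\varepsilon\le C\big(h^m+\max_n\tau_n^{m'}\big),
\]
provided that $\beta\tau_n\le\frac12$. Only the characteristics starting at the Lagrange nodes are
computed.
\end{remark}

We shall also need an estimate in thin strips. Let $L$ be a simplex, let $t>0$ and set
$L^t:=\{x\in L\mid\dist(x,\partial L)\le t\}$. Then
\begin{equation}\label{strip}
\forall v\in H^1(L)\qquad
\norm v_{L^t}^2\le C\,\frac t{h_L}\big(\norm v_L^2+h_L^2\norm{\nabla v}_L^2\big),
\end{equation}
where $C$ depends only on $d$ and $h_L/r_L$. This is trivial for $t\ge r_L/2$. For smaller $t$,
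the level sets of the distance are the boundaries of homothetic copies of $L$ with ratio in
$[\frac12,1]$, and it suffices to integrate the trace inequality on these copies.

\section{An intersection-free variant of the Lagrange--Galerkin method}\label{S:variant}

We first construct signed couplings for which \eqref{Q} can be evaluated by fixed quadrature
rules. We then insert the transfer \eqref{R} into a time-stepping method and estimate its error.

\subsection{Computable couplings}\label{SS:couplings}

Let $\cM$ and $\cN$ be meshes and let $Y$ be admissible on $\cM$. The source partition is the
curved mesh $\cK=Y(\cM):=\{Y(K)\mid K\in\cM\}$, and the target partition is $\cL=\cN$. We use $K$
in place of $Y(K)$ as an index. The cell $Y(K)$ has diameter at most $\frac32h_K$. By the
contraction principle, it contains a ball of radius $\frac12r_K$.

Suppose that we have a mesh $\cS$ refining $\cM$ and a continuous map $\Phi:\Ob\to\Ob$, affine on
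each simplex of $\cS$, with the following two properties.
\begin{itemize}
\item[(a)] For each $T\in\cS$, there is $L_T\in\cN$ with $\Phi(T)\subseteq L_T$.
\item[(b)] $\Phi$ maps each boundary face of $\cS$ into the hyperplane containing that face.
\end{itemize}
The map $\Phi$ may collapse simplices and reverse their orientation. For each interface
$F=T\cap T'$ of $\cS$, we fix $L_F\in\{L_T,L_{T'}\}$. Then we set
\begin{equation}\label{chi}
\chi_{KL}:=\sum_{\substack{T\subseteq K\\L_T=L}}\mu_T^\Phi
+\sum_{T\subseteq K}\ \sum_{\substack{F\subset\partial T\\L_F=L}}\pi_{T,F},
\end{equation}
where $T$ varies in $\cS$ and $F$ among the interfaces of $\cS$.

\begin{lemma}[Marginals]\label{L:marginals}
The functions \eqref{chi} satisfy $\sum_L\chi_{KL}=\one_{Y(K)}$ and $\sum_K\chi_{KL}=\one_L$.
\end{lemma}

\begin{proof}
By (b) and Lemma~\ref{L:swept}, the regions swept by the boundary faces vanish. The first identity
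is therefore the sum of \eqref{reynolds} over all $T\subseteq K$. In the sum of \eqref{chi} over
$K$, each interface with $L_F=L$ appears from both sides, and the two contributions cancel. Thus
\[
\sum_K\chi_{KL}=\sum_{T:\,L_T=L}\mu_T^\Phi ,
\]
and this function vanishes outside $L$ by (a). According to the first identity, its sum over all
$L\in\cN$ is $\one_\Omega$. Since the simplices of $\cN$ overlap only in null sets, it must be
$\one_L$.
\end{proof}

If $\cN=\cM$ and the displacement is small, we can take $\Phi=\id$. This gives the usual swept
regions.

\begin{proposition}[Coupling for small displacements]\label{P:small}
Assume that $\cN=\cM$, that $h_K\le h\le\gamma_0r_K$ for all $K\in\cM$, and that
$\norm{Y-\id}_{L^\infty(\Omega)}\le\delta h$ with $\delta\in(0,1]$. Take $\cS=\cM$, $\Phi=\id$ and
$L_K=K$. Let $\omega_K$ consist of the simplices whose barycenter is within distance $3h$ of that
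of $K$. Then \eqref{chi} is a signed coupling of size $\delta$, whose regularity depends only on
$d$ and $\gamma_0$.
\end{proposition}

\begin{proof}
Properties (a) and (b) are obvious. The maps $H_\theta$ are admissible, so $\chi_{KL}$ vanishes
outside the set of points of $\Ob$ within distance $h$ of $K$. This set is contained in
$\Omega_K$. For $L\ne K$, only swept regions contribute to $\chi_{KL}$. By \eqref{swept-bound},
each of them has $L^1$-norm at most $(3h/2)^{d-1}\delta h$. Hence \eqref{size} holds with
$\rho_K=h/(2\gamma_0)$.
\end{proof}

Let now $\cM$ and $\cN$ be unrelated and let the displacement be arbitrary. We only assume that,
for some $\gamma_0\ge1$ and all $K\in\cM$ and $L\in\cN$,
\begin{equation}\label{comparable}
h_K\le\gamma_0r_K,\qquad h_L\le\gamma_0r_L,\qquad
\gamma_0^{-1}\le h_K/h_L\le\gamma_0\quad\text{if }Y(K)\cap L\ne\emptyset .
\end{equation}
We shall take for $\Phi$ a simplicial approximation of $Y$, cf.\ \cite[Section~2.C]{Hat02}.

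Fix a total order on the vertices of $\cM$. A simplex $K$ with vertices $a_0<\dots<a_d$ is
parametrized by
\begin{equation}\label{xi}
x=a_0+\sum_{j=1}^d\xi_j(a_j-a_{j-1}),\qquad1\ge\xi_1\ge\dots\ge\xi_d\ge0 .
\end{equation}
For $\ell\in\mathbb N$, cut each $K$ along the hyperplanes $\ell\xi_j\in\mathbb Z$ and
$\ell(\xi_i-\xi_j)\in\mathbb Z$. The result is the edgewise subdivision $\cS_\ell(\cM)$, see
\cite{EG00}. It is a matching mesh, in which $K$ is split into $\ell^d$ simplices of equal volume
and of diameter at most $dh_K/\ell$. We take
\[
\cS:=\cS_\ell(\cM)\qquad\text{with}\qquad\ell:=\lceil d(d+1)\gamma_0^2\rceil .
\]

For a vertex $c$ of $\cN$, let $\lambda_c$ be the associated hat function. For each vertex $a$ of
$\cS$, we locate $Y(a)$ in $\cN$ and let $\Phi(a)$ be a vertex $c$ for which $\lambda_c(Y(a))$ is
largest. We extend $\Phi$ affinely to each $T\in\cS$, and we let $L_T$ be a simplex of $\cN$
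containing $Y(a)$ for some vertex $a$ of $T$. The patch $\omega_K$ consists of all simplices of
$\cN$ having a vertex $\Phi(a)$ with $a\in K$, and $L_K\in\omega_K$ is arbitrary.

\begin{proposition}[Coupling for unrelated meshes]\label{P:unrelated}
Assume \eqref{comparable}. With the above choices, \eqref{chi} is a signed coupling of size
$\delta=1$, whose regularity depends only on $d$ and $\gamma_0$.
\end{proposition}

\begin{proof}
Let $T\in\cS$ with $T\subseteq K$, let $a$ be a vertex of $T$ and set $c:=\Phi(a)$. Then
$\lambda_c(Y(a))\ge1/(d+1)$. On each simplex $L$ meeting $Y(K)$, we have
$|\nabla\lambda_c|\le1/(2r_L)\le\gamma_0^2/(2h_K)$. For $x\in T$, the image under $Y$ of the
segment $[a,x]$ is a curve in $Y(K)$ of length at most $3dh_K/(2\ell)$. Therefore
\[
\lambda_c(Y(x))\ge\frac1{d+1}-\frac{3d\gamma_0^2}{4\ell}>0 .
\]
A hat function vanishes on every simplex and every face to which its vertex does not belong. We
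infer that
\begin{equation}\label{star}
\parbox{0.8\textwidth}{each simplex or face of $\cN$ meeting $Y(T)$ has the images under $\Phi$ of
all vertices of $T$ among its vertices, and so it contains $\Phi(T)$.}
\end{equation}
This proves (a). If $F\subset T$ is a boundary face in the hyperplane $P$, then $Y(F)$ meets a
boundary face of $\cN$ lying in $P$, by Lemma~\ref{L:admissible}. So \eqref{star} proves (b) as
well, and Lemma~\ref{L:marginals} gives \eqref{marginals}.

Next, \eqref{star} shows that $\omega_K$ contains all simplices meeting $Y(K)$. It also contains
$L_F$ for each interface $F\subset K$ of $\cS$, because the images under $\Phi$ of the vertices of
$F$ are vertices of $L_F$. For $x\in K$, the segment $[\Phi(x),Y(x)]$ lies in any simplex of $\cN$
containing $Y(x)$. Hence $\chi_{KL}$ vanishes for $L\notin\omega_K$ and outside $\Omega_K$.

It remains to check \eqref{size}. Each simplex of $\omega_K$ touches a simplex meeting $Y(K)$, and
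touching simplices of a shape-regular mesh have comparable diameters. Thus the geometric
conditions hold with $\rho_K$ proportional to $h_K$. Since $\ell$ depends only on $d$ and
$\gamma_0$, the sum \eqref{chi} has boundedly many terms and $r_T$ is comparable to $h_K$. By
\eqref{star}, it follows that $|D\Phi|\le C$ and $|Y-\Phi|\le Ch_K$ on $K$. In view of
\eqref{swept-bound}, each term of \eqref{chi} has $L^1$-norm at most $Ch_K^d$.
\end{proof}

The case $Y=\id$ solves the transfer problem described in the introduction.

\begin{theorem}[Transfer between unrelated meshes]\label{T:transfer}
Let $\cM$ and $\cN$ satisfy \eqref{comparable} with $Y=\id$. Define $R:\Pk(\cM)\to\Pk(\cN)$ by
\eqref{R} with the coupling of Proposition~\ref{P:unrelated}. Then, for all $w\in\Pk(\cM)$,
$q\in\Pk$ and $v\in L^2(\Omega)$, we have
\[
\norm{Rw}\le\norm w,\qquad(Rw,q)=(w,q),\qquad\norm{v-Rw}\le\norm{v-w}+C\osc(v).
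\]
The constant $C$ and the number of nonzero entries in each row and column of $R$ are bounded in
terms of $d$, $k$ and $\gamma_0$.
\end{theorem}

\begin{proof}
Only the last estimate is not contained in section~\ref{S:abstract}. With $w':=\Pi_\cM v$, we
write
\[
v-Rw=R(w'-w)+(v-\Pi_\cN v)+\Pi_\cN(v-w')+(\Pi_\cN w'-Rw').
\]
The first term has norm at most $\norm{w'-w}\le\norm{v-w}$. By \eqref{osc-basic}, the norms of the
next two are at most $C\osc(v)$. By \eqref{consistent} and Lemma~\ref{L:osc}, the norm of the last
one is at most $C\osc(w')\le C(\osc(v)+\norm{v-w'})\le C\osc(v)$.
\end{proof}

\subsection{The method and its stability}\label{SS:method}

We return to the setting of section~\ref{SS:discrete} and assume that
\begin{equation}\label{uniform}
\forall n\in\{0,\dots,N\},\ K\in\cM_n\qquad h_K\le h\le\gamma_0r_K .
\end{equation}
At step $n$, we couple the curved mesh $\cK_n:=Y^n(\cM_{n-1})$ with $\cM_n$. Set
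\begin{equation}\label{delta}
\delta_n:=\begin{cases}
\beta\tau_n/h&\text{if }\cM_n=\cM_{n-1}\text{ and }\beta\tau_n<h,\\
1&\text{otherwise.}
\end{cases}
\end{equation}
We use Proposition~\ref{P:small} in the first case and Proposition~\ref{P:unrelated} in the second
one, noting that \eqref{uniform} implies \eqref{comparable}. Let $R_n$ and $|\cdot|_{J_n}$ be the
corresponding transfer and semi-norm.

The method starts from $U^0:=\Pi_{\cM_0}u_0$. Given $U^{n-1}\in\Pk(\cM_{n-1})$, we compute
$W^n\in\Pk(\cK_n)$ cell by cell from
\begin{subequations}\label{method}
\begin{equation}\label{method-move}
\forall K\in\cM_{n-1},\ q\in\Pk\qquad
\int_K\big((W^n_K\,q)\circ Y^n\big)\det DY^n=\int_KU^{n-1}\,(q\circ Y^n),
\end{equation}
and then we set
\begin{equation}\label{method-remap}
U^n:=R_nW^n .
\end{equation}
\end{subequations}
This is a Lagrangian step followed by a remap, as in \cite{HAC74,CCB21}. By \eqref{G}, equation
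\eqref{method-move} means that $W^n=\Pi_{\cK_n}G_{Y^n}U^{n-1}$. Hence
\[
U^n=S_nU^{n-1}\qquad\text{with}\qquad S_n:=R_n\Pi_{\cK_n}G_{Y^n},
\]
whereas the classical step \eqref{LG} applies $\Pi_{\cM_n}G_{Y^n}$.

\begin{remark}[Computability]\label{R:computability}
The entries of the matrix of $Q$ and of the forms $\Delta_K$ are sums of integrals
\eqref{densities} with $g\in\mathbb P_{2k}$. These integrals, and those in \eqref{method-move} and
in $j_K$, have polynomial integrands on a simplex or on a prism $[0,1]\times F$. Their degrees are
bounded in terms of $d$, $k$ and $m$. Fixed quadrature rules therefore evaluate \eqref{method}
\emph{exactly}, and the results below concern the method as it is implemented. The only geometric
operation is the location of the points $Y^n(a)$. With a Cartesian grid of buckets of width $h$,
it takes $\mathrm O(1)$ operations per point. No global system is solved, so one step costs
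$\mathrm O(\#\cM_n)$ operations, independently of the Courant number.
\end{remark}

\begin{theorem}[Conservation and unconditional stability]\label{T:stability}
Assume \eqref{flow-step}. For all $n$ and all $v\in\Pk(\cM_{n-1})$, we have
$\int_\Omega S_nv=\int_\Omega v$ and
\begin{equation}\label{stability}
\norm{S_nv}^2+\delta_n|S_nv|_{J_n}^2\le\norm{1/\det DY^n}_{L^\infty(\Omega)}\norm v^2
\le e^{2d\beta\tau_n}\norm v^2 .
\end{equation}
In particular, the solution of \eqref{method} satisfies
\[
\int_\Omega U^n=\int_\Omega u_0\qquad\text{and}\qquad\norm{U^n}\le e^{d\beta t_n}\norm{u_0}.
\]
If $\Div b=0$ and \eqref{flow-error} holds, then also
$\norm{U^n}\le e^{C_d\varepsilon t_n}\norm{u_0}$.
\end{theorem}

\begin{proof}
Each of the three factors of $S_n$ preserves the integral. The first inequality in
\eqref{stability} combines \eqref{contractive} and \eqref{G}. The second one follows from
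\eqref{det} and from $(1-x)^{-1}\le e^{2x}$ for $x\in[0,\frac12]$. If $\Div b=0$, then
$\det DX^n=1$, and so $1/\det DY^n\le1+C_d\varepsilon\tau_n$.
\end{proof}

The bounds in Theorem~\ref{T:stability} involve neither $h$ nor $k$ nor $\gamma_0$. Assumption
\eqref{uniform} matters only for the cost and the accuracy of the method.

\subsection{Error estimates}\label{SS:error}

Let $s\in\{1,\dots,k+1\}$ and assume that
\[
M:=\max_{0\le n\le N}\norm{u^n}_{H^s(\Omega)}<\infty .
\]
In this subsection, the constants hidden in $\lesssim$ depend only on $d$, $k$, $\gamma_0$,
$\Omega$, $\beta$ and $t_*$. The truncation error of step $n$ is
\[
\psi^n:=S_n\Pi_{\cM_{n-1}}u^{n-1}-\Pi_{\cM_n}u^n .
\]
Summing the norms of these errors would lose half an order. We show instead that their leading
part acts only on the jumps of the test function.

\begin{lemma}[Truncation error]\label{L:truncation}
Assume \eqref{flow} and \eqref{uniform}. For all $z\in\Pk(\cM_n)$, we have
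\begin{equation}\label{truncation}
|(\psi^n,z)|\lesssim
M\Big(\delta_n(h^s+\tau_n\varepsilon)\,|z|_{J_n}+\tau_n(h^s+\varepsilon)\,\norm z\Big).
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $n$ from $Y$, $\cK$, $R$, $J$, $\delta$ and $\tau$, and we abbreviate
$\cE:=M(h^s+\tau\varepsilon)$. Set
\[
\eta:=\Pi_{\cM_{n-1}}u^{n-1}-u^{n-1},\qquad\zeta:=G_Yu^{n-1}-u^n,\qquad
w:=\Pi_\cK G_Y\Pi_{\cM_{n-1}}u^{n-1}.
\]
We have $\norm\eta\lesssim Mh^s$. By \eqref{exact-step}, \eqref{G-difference} and
\eqref{flow-error}, we also have $\norm\zeta\lesssim M\tau\varepsilon$. From
\begin{equation}\label{w-u}
w-u^n=\Pi_\cK(G_Y\eta+\zeta)+(\Pi_\cK u^n-u^n)
\end{equation}
and Lemma~\ref{L:osc}, we infer that $\norm{w-u^n}\lesssim\cE$ and $\osc(w)\lesssim\cE$.

We need this approximation property on the patches as well. Extend $u^n$ boundedly to
$H^s(\R^d)$ and let $B_K\supseteq Y(K)\cup\Omega_K$ be a ball of radius comparable to $h$. These
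balls have bounded overlap. The Bramble--Hilbert lemma provides $q_K\in\Pk$ with
\[
\norm{u^n-q_K}_{B_K}+h\norm{\nabla(u^n-q_K)}_{B_K}\lesssim h^s|u^n|_{H^s(B_K)} .
\]
By equivalence of norms, the left-hand side with $w_K$ in place of $u^n$ is
$\lesssim\norm{w_K-q_K}_{Y(K)}$. The triangle inequality then yields
\begin{equation}\label{patch-approx}
\sum_{K\in\cM_{n-1}}\Big(\norm{w_K-u^n}_{\Omega_K}^2
+h^2\norm{\nabla(w_K-u^n)}_{\Omega_K}^2\Big)\lesssim\cE^2 .
\end{equation}

Given $z$, define $p\in\Pk(\cK)$ by $p_K:=z_{L_K}$. We split
\[
(\psi^n,z)=(Rw-w,z)+(w-u^n,z-p)+(w-u^n,p)=:\mathrm{I}+\mathrm{II}+\mathrm{III}.
\]
Inequality \eqref{consistent} gives $|\mathrm I|\lesssim\delta\,\cE\,|z|_J$.

For the second term, we have
\[
|\mathrm{II}|\le\sum_{K}\sum_{L\in\omega_K\setminus\{L_K\}}
\norm{w_K-u^n}_{Y(K)\cap L}\,\norm{z_L-z_{L_K}}_{Y(K)\cap L}.
\]
If $\delta=1$, this is $\lesssim\cE|z|_J$ by the Cauchy--Schwarz inequality. If $\delta<1$, then
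the two meshes coincide, $L_K=K$ and $|Y-\id|\le\delta h$. For $L\ne K$, each point of
$Y(K)\cap L$ is within distance $\delta h$ of $K$, hence of $\partial L$. We may thus apply
\eqref{strip} with $t=\delta h$ to both factors. An inverse estimate for $z_L-z_{L_K}$ and
\eqref{patch-approx} show that $|\mathrm{II}|\lesssim\delta\,\cE\,|z|_J$ also in this case.

Since $p\in\Pk(\cK)$, the identities \eqref{w-u} and \eqref{G} give
\[
\mathrm{III}=(\eta,p\circ Y)+(\zeta,p).
\]
By \eqref{equivalence} and the bounded overlap, we have
$\norm p^2\lesssim\sum_K\norm z_{L_K}^2\lesssim\norm z^2$, and so
$|(\zeta,p)|\lesssim M\tau\varepsilon\norm z$. For each $K$, fix $x_K\in K$ and consider the
translated polynomial $\tilde p_K(x):=p_K(x-x_K+Y(x_K))$. It is orthogonal to $\eta$ on $K$.
Condition \eqref{flow-step} implies
\[
\forall x\in K\qquad|Y(x)-(x-x_K+Y(x_K))|\le\beta\tau h .
\]
Both points lie in the ball of radius $\frac32h$ around $Y(x_K)$, where
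$|\nabla p_K|\lesssim h^{-1-d/2}\norm z_{L_K}$. It follows that
$\norm{p_K\circ Y-\tilde p_K}_K\lesssim\tau\norm z_{L_K}$, and therefore
$|(\eta,p\circ Y)|\lesssim M\tau h^s\norm z$. The bounds on the three terms add up to
\eqref{truncation}.
\end{proof}

The first term in \eqref{truncation} can be absorbed by the dissipation in \eqref{stability}. For
exact transport and exact projection, this way of gaining a square root is due to Johnson
\cite{Joh92}.

\begin{theorem}[$L^2$-norm error estimate]\label{T:error}
Assume \eqref{flow} and \eqref{uniform}. The solutions of \eqref{model} and \eqref{method} satisfy
\begin{equation}\label{error}
\max_{0\le n\le N}\norm{u^n-U^n}\lesssim
M\Big(\Big(1+\sum_{n=1}^N\delta_n\Big)^{1/2}h^s+\varepsilon\Big).
\end{equation}
If the mesh changes $N_0$ times, then $\sum_n\delta_n\le\min\{N,\,N_0+\beta t_*/h\}$.
\end{theorem}

\begin{proof}
Set $e^n:=U^n-\Pi_{\cM_n}u^n$ and $y:=S_ne^{n-1}$, so that $e^0=0$ and $e^n=y+\psi^n$. We
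abbreviate
\[
g_n:=M^2\big(\delta_n(h^s+\tau_n\varepsilon)^2+\tau_n(h^s+\varepsilon)^2\big).
\]
Taking $z=\psi^n$ in \eqref{truncation} and using $|z|_{J_n}\lesssim\norm z$, we obtain
$\norm{\psi^n}^2\lesssim g_n$. Taking $z=y$ and using Young's inequality, we obtain
\[
2(\psi^n,y)\le\delta_n|y|_{J_n}^2+\tau_n\norm y^2+Cg_n .
\]
Hence \eqref{stability} yields
\[
\norm{e^n}^2\le(1+\tau_n)\big(\norm y^2+\delta_n|y|_{J_n}^2\big)+Cg_n
\le\exp\big((1+2d\beta)\tau_n\big)\norm{e^{n-1}}^2+Cg_n .
\]
By induction, and because $\delta_n\le1$ and $\sum_n\tau_n=t_*$, we conclude that
\[
\max_n\norm{e^n}^2\lesssim\sum_{n=1}^Ng_n
\lesssim M^2\Big(\Big(1+\sum_{n=1}^N\delta_n\Big)h^{2s}+\varepsilon^2\Big).
\]
Adding $\norm{u^n-\Pi_{\cM_n}u^n}\lesssim Mh^s$ proves \eqref{error}. The last claim follows from
\eqref{delta}.
\end{proof}

For a fixed mesh and a constant time step, Theorem~\ref{T:error} with $s=k+1$ and
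Remark~\ref{R:flows} with $m=m'=k+1$ give \eqref{intro-bound}. The bound does not deteriorate as
$\tau\to0$. For $b=0$ and $Y^n=\id$, the theorem shows that $N$ successive transfers between
unrelated meshes produce an error of order at most $\sqrt N\,h^{k+1}$.

\begin{remark}[Continuous elements and diffusion]\label{R:diffusion}
The stability bound on $\norm{U^n}$ persists if each step is followed by an $L^2$-contraction.
Examples are the projection onto continuous elements of degree $k$ and a backward Euler step for a
positive semi-definite discretization of a diffusion term. We do not analyze the error of these
variants.
\end{remark}

\section{Rectangular domains}\label{S:boxes}

The subdivision factor $\ell$ in Proposition~\ref{P:unrelated} does not depend on the mesh size,
but it is large. If $\Omega$ is a product of intervals, there is a coupling that needs only
$\ell=d$, whatever the shape of the simplices. It replaces each simplex of both meshes with one
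signed axis-parallel box. This is a geometric form of the Alexander--Whitney formula for the cup
product of the $d$ coordinate differentials, cf.\ \cite[Section~3.2]{Hat02}.

Let $\cM$ and $\cN$ be unstructured meshes of such a domain, with $h_K\le h\le\gamma_0r_K$ for all
their simplices, and let $Y$ be admissible on $\cM$. For $i=1,\dots,d$, consider the ramp
\[
f_i(\xi):=\min\{1,\max\{0,d\xi-d+i\}\},
\]
which increases from $0$ to $1$ on the interval $I_i:=[\frac{d-i}d,\frac{d-i+1}d]$. On a simplex
$K\in\cM$ parametrized by \eqref{xi}, we set $\xi_0:=1$ and $\xi_{d+1}:=0$, and we define the
components of a map $\Psi$ by
\begin{equation}\label{Psi}
\Psi_i(x):=\sum_{j=0}^d\big(f_i(\xi_j)-f_i(\xi_{j+1})\big)\,Y_i(a_j).
\end{equation}
Furthermore, let $\sigma_K$ be the indicator function of the box whose $i$-th side has the
endpoints $Y_i(a_{i-1})$ and $Y_i(a_i)$, multiplied by the sign of
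\[
\det(a_1-a_0,\dots,a_d-a_{d-1})\prod_{i=1}^d\big(Y_i(a_i)-Y_i(a_{i-1})\big).
\]

\begin{lemma}[Signed boxes]\label{L:boxes}
The map $\Psi$ is continuous on $\Ob$ and affine on each simplex of $\cS_d(\cM)$. It keeps each
boundary face in its hyperplane, and it maps $K$ into the axis-parallel bounding box of $Y(K)$.
Moreover, $\sum_{T\subseteq K}\mu_T^\Psi=\sigma_K$, where $T$ varies in $\cS_d(\cM)$.
\end{lemma}

\begin{proof}
The coordinate $\xi_j$ is the sum of the hat functions of all vertices $\ge a_j$ of $\cM$, and
$\xi_{j+1}$ is the sum over all vertices $>a_j$. Hence the weight of a given vertex in \eqref{Psi}
is a globally continuous function, which vanishes wherever the hat function of that vertex does.
This proves continuity. The weights are nonnegative and add up to one, which gives the inclusion
in the bounding box. On a boundary face in the hyperplane $\{x_i=c\}$, only vertices with
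$Y_i(a_j)=c$ contribute, and so $\Psi_i=c$. The kinks of the ramps lie on hyperplanes of the
subdivision, so $\Psi$ is affine on its simplices.

Summation by parts gives
\[
\frac{\partial\Psi_i}{\partial\xi_j}=f_i'(\xi_j)\big(Y_i(a_j)-Y_i(a_{j-1})\big).
\]
This matrix has a zero row unless each interval $I_i$ contains one of the $\xi_j$. By the ordering
in \eqref{xi}, it is therefore singular almost everywhere outside the cube
$I_1\times\dots\times I_d$. On this cube, we have
\[
\Psi_i=Y_i(a_{i-1})+f_i(\xi_i)\big(Y_i(a_i)-Y_i(a_{i-1})\big).
\]
Thus the cube is mapped affinely onto the box, with the stated orientation.
\end{proof}

We apply Lemma~\ref{L:swept} with $\Phi=\Psi$ on $\cS_d(\cM)$. For an interface $F\subset K$ of
$\cM$, let $\pi_{K,F}$ be the sum of the regions swept by its $d^{d-1}$ subfaces. The same
construction for the mesh $\cN$ and the identity map yields functions $\sigma'_L$ and
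$\pi'_{L,F'}$. The contributions of the subfaces inside a simplex cancel, and those on
$\partial\Omega$ vanish. We obtain
\begin{equation}\label{box-split}
\one_{Y(K)}=\sigma_K+\sum_{F\subset K}\pi_{K,F},\qquad\qquad
\one_L=\sigma_L'+\sum_{F'\subset L}\pi'_{L,F'},
\end{equation}
where $F$ and $F'$ vary among the interfaces of $\cM$ and $\cN$, respectively.

For each $F$, choose $L_F\in\cN$ with a vertex within distance $h$ of the image under $Y$ of a
vertex of $F$. For each $F'$, choose $K_{F'}\in\cM$ with a vertex whose image is within distance
$2h$ of a vertex of $F'$. Such simplices exist, because $\cN$ and $Y(\cM)$ cover $\Ob$. We define
\begin{equation}\label{chi-box}
\chi_{KL}:=\sigma_K\sigma_L'+\sum_{\substack{F\subset K\\L_F=L}}\pi_{K,F}
+\sum_{\substack{F'\subset L\\K_{F'}=K}}\pi'_{L,F'} .
\end{equation}
Let $\omega_K$ consist of the simplices of $\cN$ whose barycenter is within distance
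$(5+3\sqrt d)h$ of $Y(a_0)$, and let $L_K\in\omega_K$ be arbitrary.

\begin{proposition}[Coupling by boxes]\label{P:boxes}
The family \eqref{chi-box} is a signed coupling of size $\delta=1$, whose regularity depends only
on $d$ and $\gamma_0$.
\end{proposition}

\begin{proof}
Summing \eqref{box-split} over all simplices, we find that
$\sum_K\sigma_K=\sum_L\sigma'_L=\one_\Omega$. All boxes lie in $\Ob$. In the sum of
\eqref{chi-box} over $L$, the first term thus gives $\sigma_K$, the second one gives
$\sum_F\pi_{K,F}$, and the contributions to the third one cancel in pairs. By \eqref{box-split},
the total is $\one_{Y(K)}$. The sum over $K$ is $\one_L$, by the same argument with the roles
exchanged.

The functions $\sigma_K$ and $\pi_{K,F}$ vanish outside the bounding box of $Y(K)$, whose diameter
is at most $\frac32\sqrt d\,h$. The functions $\sigma_L'$ and $\pi'_{L,F'}$ vanish outside the
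bounding box of $L$, whose diameter is at most $\sqrt d\,h$. Together with the choice of $L_F$ and
$K_{F'}$, this shows that $\chi_{KL}$ vanishes for $L\notin\omega_K$ and outside $\Omega_K$.
Finally, $|D\Psi|\le C$ and $|Y-\Psi|\le Ch$, and likewise for $\cN$. So \eqref{swept-bound} gives
$\norm{\chi_{KL}}_{L^1(\Omega)}\le Ch^d$, and \eqref{size} holds with $\rho_K=h/(2\gamma_0)$.
\end{proof}

The proofs in section~\ref{S:variant} use the coupling of Proposition~\ref{P:unrelated} only
through its size and regularity. Consequently, on quasi-uniform meshes of a rectangular domain,
Theorems~\ref{T:transfer}, \ref{T:stability} and \ref{T:error} remain valid with \eqref{chi-box}
in its place. The product $\sigma_K\sigma_L'$ is again a signed box, found by taking maxima and
minima of coordinates. Assembling $Q$ thus requires one box for each pair of nearby simplices,
together with two prisms per interface if $d=2$ and nine if $d=3$.

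\begin{remark}[Scope]\label{R:scope}
Our results concern the method \eqref{method}, and they do not decide the stability of existing
schemes such as that of \cite{CGQ17}. Like the exact projection for $k\ge1$, the transfer $R$ need
not preserve positivity. Inflow boundaries and curved domains are not covered, and we have not
measured the constants numerically. Since section~\ref{S:abstract} applies to every signed
coupling, cheaper couplings on general polytopes could be used without any change in the analysis.
\end{remark}

\end{document}
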